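\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Green's theorem on nets in $\SO(3)$]{A short elementary proof of Green's theorem\\ on nets in $\SO(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green proved the conjecture of Gowers and Long that rounding to a $\delta$-net in $\SO(3)$ is far from any group operation. His proof uses the Breuillard--Green--Tao classification of approximate groups and is ineffective. We give a short, self-contained proof based on the pigeonhole principle and the Cauchy--Schwarz inequality. It also yields an effective bound.
\end{abstract}
\maketitle

\section{Introduction}

Give $\SO(3)$ the bi-invariant metric $d(u,v)=\|u-v\|$, where $\|\cdot\|$ is the Frobenius norm. Let $0<\delta\le 1/2$, and let $X$ be a maximal $\delta$-separated subset of $\SO(3)$. For $x,y\in X$, let $x\circ y$ be a point of $X$ nearest to $xy$, with ties broken arbitrarily. By maximality, $d(x\circ y,xy)\le\delta$.

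\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every group $G$ and every injective map $\iota:X\to G$,
\[
\#\{(x,y)\in X^2:\iota(x)\iota(y)=\iota(x\circ y)\}\le \frac{C\,|X|^2}{(\log(1/\delta))^{1/220}}.
\]
\end{theorem}

\subsection*{Previous work}
Gowers and Long \cite{GL} introduced this example and conjectured that no positive proportion of its multiplication table embeds in a group. Green \cite{Green} confirmed this by proving Theorem~\ref{main} with $o(|X|^2)$ on the right-hand side. His is the only previous proof we know of. It starts with Tao's metric entropy version of the Balog--Szemer\'edi--Gowers theorem \cite{Tao}. It then uses the structure theorem for approximate groups \cite{BGT}, Kazhdan's theorem on approximate representations, the classification of finite subgroups of $\SO(3)$, and the fact that almost all tuples in $\SO(3)$ generate free groups. The use of \cite{BGT} makes the result ineffective.

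\subsection*{What is new}
We keep Green's first step, which is to apply a Balog--Szemer\'edi--Gowers lemma to the graph of $\iota$. Everything after that step is replaced by the pigeonhole argument of Section~\ref{sec:proof}, and none of the other four results is needed. The explicit bound is a by-product, and we have not optimised it. The one standard lemma we use is proved in full in Section~\ref{sec:bsg}, so the argument depends on none of the references.

The idea is as follows. If $X$ resembled part of a group $G$, then the centraliser in $G$ of three small rotations would cut out a small neighbourhood of the identity in $X$. Varying the rotations gives a long chain of subgroups of $G$ that cut out smaller and smaller neighbourhoods. But one can escape from each such neighbourhood by squaring an element, without leaving the subgroup. These squares produce too many disjoint translates of a set of small growth.

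Both devices have precedents in a note of Breuillard, Green and Tao on nilpotent groups \cite{BGTdim}. They find a large centraliser by pigeonholing commutators (their Section~4). They also bound the length of a chain of subgroups using disjoint translates (their Section~3), an idea they credit to Gleason.

\section{Setting up}

We write $U\ll V$ or $U=O(V)$ if $U\le CV$ for an absolute constant $C$. Let $\mu$ be the Haar probability measure on $\SO(3)$. A ball of radius $t$ has measure $\ll t^3$, and has measure $\gg t^3$ if $t\le1$. Hence $|X|\gg\delta^{-3}$, and a ball of radius $t\ge\delta$ can be covered by $O((t/\delta)^3)$ sets of diameter less than $\delta/2$.

Put $|u|=d(u,1)$ and $[u,v]=uvu^{-1}v^{-1}$. Thus $|uv^{-1}|=|u^{-1}v|=d(u,v)$.

\begin{lemma}\label{rot}
Let $u,v\in\SO(3)$.
\begin{enumerate}
\item[(a)] $|[u,v]|\le2|u||v|$.
\item[(b)] $|u^2|\ge(2-|u|)|u|$.
\item[(c)] If $v$ is the rotation through $\theta\in[0,1]$ about a unit vector $e$, then $|v|\le\sqrt2\,\theta$ and $|[u,v]|\ge\theta\|ue-e\|$.
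\end{enumerate}
\end{lemma}

\begin{proof}
We have $|[u,v]|=\|uv-vu\|$, and the norm is submultiplicative. So (a) and (b) follow from
\[
uv-vu=(u-1)(v-1)-(v-1)(u-1),\qquad u^2-1=2(u-1)+(u-1)^2.
\]
In (c), $|v|=2\sqrt2\sin(\theta/2)\le\sqrt2\,\theta$. Let $J_w$ be the matrix of $z\mapsto w\times z$, so that $\|J_w\|=\sqrt2\|w\|$. The skew-symmetric parts of $v$ and $uvu^{-1}$ are $(\sin\theta)J_e$ and $(\sin\theta)J_{ue}$. Taking the skew-symmetric part does not increase the norm, so
\[
|[u,v]|=\|uvu^{-1}-v\|\ge\sqrt2\,(\sin\theta)\|ue-e\|\ge\theta\|ue-e\|.\qedhere
\]
\end{proof}

Suppose that $\iota(x)\iota(y)=\iota(x\circ y)$ for exactly $\eps|X|^2$ pairs, where $\eps>0$. We may assume that $\iota(X)$ generates $G$, so that $G$ is countable. Give $G$ the discrete topology and let $\Gamma=G\times\SO(3)$. For $\gamma=(g,u)\in\Gamma$ write
\[
\pi(\gamma)=g,\qquad \bar\gamma=u,\qquad |\gamma|=|u|,
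\]
and for $U\subset\Gamma$ write $\bar U=\{\bar\gamma:\gamma\in U\}$. Consider two thickenings of the graph of $\iota$:
\[
E=\{(\iota(x),u):x\in X,\ d(u,x)<\delta/4\},\qquad
F=\{(\iota(x),u):x\in X,\ d(u,x)<2\delta\}.
\]
Let $m$ be the product of counting measure on $G$ with $\mu$, scaled so that $m(E)=1$. It is invariant under left and right translation and under inversion, and $m(F)\ll1$. The balls of radius $\delta/4$ about points of $X$ are disjoint and have total measure $\gg1$. So $\mu(\bar A)\gg m(A)$ for every open $A\subset E$.

If $d(u,x)<\delta/4$ and $d(v,y)<\delta/4$, then $d(uv,x\circ y)<2\delta$. Therefore
\begin{equation}\label{many}
(m\times m)\{(\gamma,\gamma')\in E\times E:\gamma\gamma'\in F\}\ge\eps .
\end{equation}
We apply the following standard form of the Balog--Szemer\'edi--Gowers theorem, essentially due to Tao \cite{Tao}. It is proved in Section~\ref{sec:bsg}.

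\begin{lemma}\label{bsg}
Let $E,F\subset\Gamma$ be open sets satisfying $m(E)=1$, $m(F)\ll1$ and \eqref{many}. Then there is an open set $A\subset E$ with $m(A)\gg\eps^7$ and $m\big(A(A^{-1}A)^4\big)\ll\eps^{-101}$.
\end{lemma}

Fix such a set $A$ and put $D=A^{-1}A$. Then $1\in D=D^{-1}$, so $D^4$ contains all squares and commutators of elements of $D$. Choose an integer $K$ with
\begin{equation}\label{K}
2\le K\ll\eps^{-108},\qquad Km(A)>m(AD^4),\qquad K\mu(\bar A)>1.
\end{equation}
The set $D$ has three properties.

\begin{enumerate}
\item[(D1)] \emph{For $\gamma\in D$, we have $\pi(\gamma)=1$ if and only if $|\gamma|<\delta/2$.}

Indeed, $\gamma=(\iota(x)^{-1}\iota(y),u^{-1}v)$ with $d(u,x),d(v,y)<\delta/4$, and each of the two conditions is equivalent to $x=y$.

\item[(D2)] \emph{For any $\gamma_1,\dots,\gamma_K\in D^4$ there are $i<j$ with $\gamma_j\gamma_i^{-1}\in D$.}

Indeed, by \eqref{K} the subsets $A\gamma_i$ of $AD^4$ cannot be pairwise disjoint.

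\item[(D3)] \emph{For any $u_1,\dots,u_K\in\SO(3)$ there are $i<j$ with $u_ju_i^{-1}\in\bar D$.}

Indeed, by \eqref{K} the sets $\bar Au_i$ cannot be pairwise disjoint.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection*{Step 1: choosing a scale}

\begin{lemma}\label{scale}
There is $\eta\in[\delta,(100K)^K\delta]$ such that the set $W=\{\gamma\in D^4:|\gamma|\le60K\eta\}$ has the following properties.
\begin{enumerate}
\item[(a)] If $\gamma\in W$ and $\pi(\gamma)=1$, then $|\gamma|\le\eta$.
\item[(b)] The number $L$ of elements of $\pi(W)$ is at most $K^{O(K)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails for each of the values $\eta_j=(100K)^j\delta$, $1\le j\le K$. Then there are $\gamma_j\in D^4$ with $\pi(\gamma_j)=1$ and $\eta_j<|\gamma_j|\le60K\eta_j$. For all $i<j$ we have $|\gamma_j\gamma_i^{-1}|\ge\eta_j-60K\eta_i>\delta$, so $\gamma_j\gamma_i^{-1}\notin D$ by (D1). This contradicts (D2). Hence (a) holds for some $\eta=\eta_j$.

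For (b), cover $\bar W$ by $O((K\eta/\delta)^3)$ sets of diameter less than $\delta/2$. By (D2) and (D1), among any $K$ elements of $W$ lying over one of these sets, two have the same image under $\pi$. Hence $L\ll K(K\eta/\delta)^3\le K^{O(K)}$.
\end{proof}

\subsection*{Step 2: shrinking a subgroup}
For a subgroup $H\le G$, put
\[
D_H=\{\gamma\in D:\pi(\gamma)\in H\},\qquad \rho(H)=\sup_{\gamma\in D_H}|\gamma|,
\]
and let $N(H)$ be the number of left cosets of $H$ that meet the finite set $\pi(A)$. If $a,a'\in A$ and $\pi(a)H=\pi(a')H$, then $a'\in aD_H$. So
\begin{equation}\label{cover}
A\text{ is covered by }N(H)\text{ left translates of }D_H.
\end{equation}
In particular $\bar A$ is covered by $N(H)$ closed balls of radius $\rho(H)$, whence
\begin{equation}\label{volume}
1/K<\mu(\bar A)\ll N(H)\rho(H)^3 .
\end{equation}

\begin{lemma}\label{shrink}
If $\rho(H)\ge20K\eta$, then $H$ has a subgroup $H'$ with
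\[
\rho(H')\le\rho(H)/10\qquad\text{and}\qquad N(H')\le L^3N(H).
\]
\end{lemma}

\begin{proof}
Put $r=20\eta/\rho(H)$, so that $Kr\le1$. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. For each $k$, apply (D3) to the rotations about $e_k$ through $r,2r,\dots,Kr$. This gives $a_k\in D$ such that $\bar a_k$ is a rotation about $e_k$ through an angle in $[r,Kr]$. Define
\[
H'=\{g\in H: g\text{ commutes with }\pi(a_1),\ \pi(a_2)\text{ and }\pi(a_3)\}.
\]
For $h\in D_H$, Lemma~\ref{rot}(a) and (c) give $|[h,a_k]|\le2\rho(H)\cdot\sqrt2Kr\le60K\eta$. Thus
\begin{equation}\label{inW}
[h,a_k]\in W\qquad(h\in D_H,\ k=1,2,3).
\end{equation}

For $g\in H$, the three commutators $[g,\pi(a_k)]$ determine the coset $gH'$. So \eqref{inW} shows that $\pi(D_H)$ meets at most $L^3$ left cosets of $H'$. By \eqref{cover}, $N(H')\le L^3N(H)$.

Now let $h\in D_{H'}$. Then $\pi([h,a_k])=1$, so $|[h,a_k]|\le\eta$ by \eqref{inW} and Lemma~\ref{scale}(a). Lemma~\ref{rot}(c) gives $\|\bar he_k-e_k\|\le\eta/r=\rho(H)/20$ for each $k$. These three vectors are the columns of $\bar h-1$, so $|h|\le\sqrt3\,\rho(H)/20\le\rho(H)/10$.
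\end{proof}

\subsection*{Step 3: the shrinking must stop}
Start from $H_0=G$, for which $N(H_0)=1$ and $\rho(H_0)\le2\sqrt2<3$. Apply Lemma~\ref{shrink} for as long as its hypothesis holds, obtaining $H_0\ge H_1\ge\cdots$. Write $\rho_i=\rho(H_i)$.

Suppose that the process reaches $H_K$. For $1\le i\le K$ we have $\rho_i\le0.3$, and we choose $h_i\in D_{H_i}$ with $|h_i|\ge0.9\rho_i$. By (D2) there are $i<j$ with $h_j^2h_i^{-2}\in D$. As $H_i$ is a group containing $H_j$, this element lies in $D_{H_i}$. Therefore, by Lemma~\ref{rot}(b),
\[
\rho_i\ge|h_j^2h_i^{-2}|\ge|h_i^2|-2|h_j|\ge1.7\cdot0.9\rho_i-0.2\rho_i=1.33\rho_i .
\]
This is impossible, since $\rho_i>0$ by \eqref{volume}.

So the process stops at some $i<K$. Then $\rho_i<20K\eta$ and $N(H_i)\le L^{3K}$, and \eqref{volume} gives
\[
1\ll K L^{3K}(20K\eta)^3\le K^{O(K^2)}\delta^3 .
\]
Hence $\log(1/\delta)\ll K^2\log K\ll\eps^{-220}$, by \eqref{K}. This proves Theorem~\ref{main}.\qed

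\section{Proof of the standard lemma}\label{sec:bsg}

For completeness we prove Lemma~\ref{bsg}. No novelty is claimed here: the first part is Gowers's dependent random choice \cite{Gowers}, and the rest follows Tao \cite[Section 4]{Tao}. All variables in this section range over $\Gamma$, and integrals are with respect to $m$.

For sets $U,V$ of finite measure, the functions $g\mapsto m(U\cap gV)$ and $g\mapsto m(U\cap Vg)$ are continuous, and each has integral $m(U)m(V)$. By continuity, all subsets of $\Gamma$ defined below are open.

\subsection*{A large set $B$ with $BB^{-1}$ small}
Let $P=\{g:m(F\cap gF)>\eps^2/20\}$. Then $P=P^{-1}$ and $m(P)\ll\eps^{-2}$. Call a pair $(x,z)\in E\times E$ \emph{bad} if $xz^{-1}\notin P$.

Choose $y\in E$ uniformly at random, put $Y=E\cap Fy^{-1}$, and let $\beta$ be the measure of the set of bad pairs in $Y\times Y$. By \eqref{many}, $\mathbb E\,m(Y)\ge\eps$. A given bad pair $(x,z)$ lies in $Y\times Y$ with probability at most $m(x^{-1}F\cap z^{-1}F)\le\eps^2/20$. Hence
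\[
\mathbb E\big(m(Y)^2-10\beta\big)\ge\eps^2/2,
\]
and we may fix $y$ with $m(Y)\ge\eps/2$ and $\beta\le m(Y)^2/10$. Put
\[
B=\{x\in Y:m(Y\cap Px)>\tfrac23m(Y)\},\qquad Q=BB^{-1}.
\]
Since $\beta\ge\frac13m(Y)\,m(Y\setminus B)$, we have $m(B)\ge0.7\,m(Y)\gg\eps$. For $x,z\in B$,
\[
m(P\cap Pxz^{-1})=m(Pz\cap Px)\ge\tfrac13m(Y).
\]
Integrating $m(P\cap Pg)$ over $g\in Q$ now gives $m(Q)\le3m(P)^2/m(Y)\ll\eps^{-5}$.

\subsection*{The set $A$}
Put
\[
\tau=\frac{m(B)^2}{2m(Q)}\gg\eps^7,\qquad S=\{s:m(B\cap Bs)>\tau\}=S^{-1}.
\]
Compute the measure of $\{(x,b,z)\in B\times B\times B:xb^{-1}z\in B\}$ in two ways, first by integrating over $x$ and then by substituting $x=gb$. This gives
\[
\int_B\int_Bm(B\cap Bb^{-1}z)\,dz\,db=\int_Qm(B\cap gB)^2\,dg\ge\frac{m(B)^4}{m(Q)}=2\tau\,m(B)^2,
\]
where the inequality is Cauchy--Schwarz. Fix $b\in B$ for which the inner integral on the left is at least $2\tau m(B)$, and let $A=B\cap bS$. That integral is at most $m(A)m(B)+\tau m(B)$, so $m(A)\ge\tau\gg\eps^7$. Also $A^{-1}A\subset S^2$, so $A(A^{-1}A)^4\subset BS^8$.

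\subsection*{The growth bound}
Let $w=x_0s_1\cdots s_8x_9^{-1}$, with $x_0,x_9\in B$ and $s_i\in S$, be any element of $BS^8B^{-1}$. For $1\le i\le8$, let $x_i$ range over $B\cap Bs_i^{-1}$, a set of measure greater than $\tau$. Then
\[
w=(x_0x_1^{-1})(x_1s_1x_2^{-1})\cdots(x_8s_8x_9^{-1})
\]
expresses $w$ as a product of nine elements of $Q$. The map from $(x_1,\dots,x_8)$ to the first eight factors is injective and preserves measure, because the $i$th factor is a translate of $x_i^{-1}$ once the earlier variables are fixed. So the ninefold convolution $1_Q*\dots*1_Q$ is at least $\tau^8$ at $w$. Its integral is $m(Q)^9$, and therefore
\[
m\big(A(A^{-1}A)^4\big)\le m(BS^8)\le m(BS^8B^{-1})\le\frac{m(Q)^9}{\tau^8}\ll\eps^{-101}.
\]
This proves Lemma~\ref{bsg}.\qed

\begin{thebibliography}{9}

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

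\bibitem{BGTdim} E.~Breuillard, B.~Green and T.~Tao, \emph{A nilpotent Freiman dimension lemma}, arXiv:1112.4174.

\bibitem{Gowers} W.~T.~Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

\bibitem{GL} W.~T.~Gowers and J.~Long, \emph{Partial associativity and rough approximate groups}, arXiv:1904.08732.

\bibitem{Green} B.~Green, \emph{On a conjecture of Gowers and Long}, arXiv:1911.11866.

\bibitem{Tao} T.~Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica \textbf{28} (2008), 547--594.

\end{thebibliography}
\end{document}
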